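\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand\dC{\mathbb{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{importthm}{Theorem}
\numberwithin{equation}{section}

\title{A short proof that certain Newton maps have\\ Julia sets of Lebesgue measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

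\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f$ be the Newton map of $g(z)=\int_0^zp(t)e^{q(t)}\,dt+c$, with
polynomials $p$ and $q$. Wolff proved that the Julia set of $f$ has Lebesgue measure zero
if the free critical points of $f$ are attracted by periodic cycles. We give a short proof
of this theorem. Instead of estimating the density of the Fatou set throughout the plane,
we follow the single quantity $g'/q'$ along the orbit of a point of density. The argument
also shows that the escaping points in the Julia set form a null set whenever the free
critical orbits are bounded.
\end{abstract}

\section{Introduction and results}

Let $f:\dC\to\hat\dC$ be a transcendental meromorphic function with iterates $f^n$. A point
lies in the \emph{Fatou set} $\cF(f)$ if it has a neighbourhood on which the iterates are
all defined and constitute a normal family. The remaining points of the sphere make up the
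\emph{Julia set} $\cJ(f)$. The basic properties of these sets can be found in
\cite{Bsurvey}. We write $\meas$ for Lebesgue measure and $\cD(z,\rho)$ for the open disk
with centre $z$ and radius $\rho$.

The \emph{Newton map} of an entire function $g$ is
\[
f(z)=z-\frac{g(z)}{g'(z)}.
\]
A zero of $g$ of multiplicity $m$ is an attracting fixed point of $f$ with multiplier
$1-1/m$. In this article,
\[
g(z)=\int_0^zp(t)e^{q(t)}\,dt+c,
\]
where $c\in\dC$ and $p,q$ are polynomials with $p\not\equiv0$ and $d:=\deg q\ge1$. We
exclude the case that $g=\tilde pe^{\tilde q}$ with polynomials $\tilde p,\tilde q$, in
which $f$ is rational; see Haruta \cite{Haruta} for such maps. By Hadamard's factorisation
theorem, $g$ then has infinitely many zeros, so $f$ is transcendental.

The finitely many zeros of $g''$ at which neither $g$ nor $g'$ vanishes will be called the
\emph{free critical points} of $f$. A point $z$ is \emph{attracted} by a periodic cycle
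$\cC\subset\dC$ if $\dist(f^n(z),\cC)\to0$. Our aim is a short proof of the following
result \cite[Theorem 1.1]{Wolff}.

\begin{thm}[Wolff]\label{thm:main}
Let $g$ and $f$ be as above. If every free critical point of $f$ is attracted by some
periodic cycle, then $\meas\cJ(f)=0$.
\end{thm}

Before Wolff's work, Jankowski \cite{Jankowski} had treated the case $d=1$ when the free
critical orbits have finite limits. For such orbits and arbitrary $d$, Bergweiler
\cite{Bnewton} had shown that the Fatou set consists of the basins of the zeros of $g$.
As noted in \cite{Wolff}, Theorem \ref{thm:main} then implies that Newton's method
converges to a zero for almost every starting value.

The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It
extends a criterion of McMullen \cite{McMullen}, Stallard \cite{Stallard} and Zheng
\cite{Zheng}, which requires the Fatou set to fill a definite part of every disk of some
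fixed radius. To verify the extended criterion, Wolff locates the zeros of $g$, derives
second order expansions for $f$, controls the distortion along arbitrarily long backward
orbits, and constructs subsets of the Fatou set in three regions bounded by logarithmic
curves. We need none of these steps. Our main task is to deal with the set
\[
\cI:=\{z\in\cJ(f):\ f^n(z)\in\dC\text{ for all }n\ge0\text{ and }f^n(z)\to\infty\},
\]
and for this a weaker hypothesis suffices.

\begin{thm}\label{thm:escaping}
Let $g$ and $f$ be as above. If the orbit of every free critical point is a bounded subset
of $\dC$, then $\meas\cI=0$.
\end{thm}

The idea is as follows. Put $a=g'/q'$. Near a point $z$ of large modulus,
$g(z+\zeta/q'(z))$ behaves like $b+a(z)e^\zeta$, where $b$ comes from a finite set. We
consider the values of $a$ along the orbit of a point of density of $\cI$. They cannot
accumulate in $\dC\setminus\{0\}$, since then there would be points nearby where $|g|$ is
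small, and such points lie in the Fatou set. Where $|a|$ is large, one step of Newton's
method divides it by about $e$. So the values tend to $0$. But where $|a|$ is small, $f$
sends a definite part of the nearby points to places where $|a|$ is large, so almost no
orbit behaves in this way. The gain over \cite{Wolff} is that we never have to find the
Fatou set in the regions where $|a|$ is large or small.

Several ingredients have precedents. Lemma \ref{lem:density} is a form of the usual
pullback argument; compare \cite[Proposition 7.3]{McMullen} and \cite[Lemma 2.4]{Wolff}.
Lemma \ref{lem:global} is the leading term of \cite[Lemma 4.1]{Wolff}. Lemma
\ref{lem:asymptotic} is due to Bergweiler \cite[\S7]{Bnewton}. Lemma \ref{lem:small} is
related to work of Smale \cite{Smale} for polynomials and of Buff and R\"uckert \cite{BR}
for logarithmic singularities over $0$. We prove all four lemmas here. That $f$ maps parts
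of the region where $|a|$ is small into the region where it is large is also used in
\cite[\S\S8--9]{Wolff}. Showing that a set of escaping points is null because a definite
proportion is lost at each step goes back to Eremenko and Lyubich \cite[\S7]{EL}, and the
reduction to escaping points is in the spirit of Bock's theorem (see
\cite[Theorem 1.1]{Hemke}). Apart from textbook results, we use without proof only a
theorem of P\'erez-Marco, stated in Section \ref{sec:proof}. As in \cite{Wolff}, it is
needed only for irrationally indifferent cycles.

Section \ref{sec:density} contains the lemma on points of density. Sections
\ref{sec:asymptotics} and \ref{sec:singular} describe the asymptotics of $g$ and the
singular values of $f$. Theorem \ref{thm:escaping} is proved in Section
\ref{sec:escaping}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Points of density}\label{sec:density}

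In this section $f$ may be any transcendental meromorphic function. Let $\cP\subset\dC$ be
a closed set with at least two points which satisfies $f(\cP)\subset\cP$ and contains all
finite critical and asymptotic values of $f$. Then $f^{-1}(\dC\setminus\cP)\subset
\dC\setminus\cP$, and $f$ is a covering map over $\dC\setminus\cP$. Hence every local
branch of $f^{-n}$ at a point of a disk in $\dC\setminus\cP$ extends univalently to that
disk.

\begin{lemma}\label{lem:density}
Let $\cE\subset\cJ(f)\cap\dC$ be measurable with $f(\cE)\subset\cE$, and let $z\in\cE$ be
a point of density of $\cE$. Let $n_k\to\infty$, $\lambda_k\in\dC\setminus\{0\}$ and
$\tau_k(\zeta):=f^{n_k}(z)+\lambda_k\zeta$. Suppose that $\rho>0$ and
$\tau_k(\cD(0,\rho))\cap\cP=\emptyset$ for all large $k$. If $\cU\subset\cD(0,\rho)$ is
open and non-empty, then $\tau_k(\cU)\cap\cE\ne\emptyset$ for all large $k$.
\end{lemma}

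\begin{proof}
For large $k$ there is a univalent map $\psi_k:\cD(0,\rho)\to\dC$ with $\psi_k(0)=z$ and
$f^{n_k}\circ\psi_k=\tau_k$. We claim that $r_k:=|\psi_k'(0)|\to0$. Otherwise, by Koebe's
$1/4$-theorem, a fixed disk around $z$ lies in the image of $\psi_k$ for infinitely many
$k$. Since $f(\cP)\subset\cP$, all iterates of $f$ are then holomorphic in this disk and
omit $\cP$. Montel's theorem gives $z\in\cF(f)$, which is false.

Fix a closed disk $\cV\subset\cU$. By Koebe's theorems, there is $C>0$, independent of
$k$, such that $\psi_k(\cV)$ lies in $\cD(z,Cr_k)$ and contains a disk of radius $r_k/C$.
As $z$ is a point of density, $\psi_k(\cV)$ meets $\cE$ for all large $k$. Now apply
$f^{n_k}$.
\end{proof}

\section{The asymptotics of $g$}\label{sec:asymptotics}

From now on, $g$ and $f$ are as in the introduction. Put
\[
r:=\frac{p}{q'}\qquad\text{and}\qquad a:=\frac{g'}{q'}=re^q.
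\]
Fix $R\ge1$ such that $\cD(0,R)$ contains all zeros of $p$ and $q'$. For $|z|\ge R$, let
\[
\sigma_z(\zeta):=z+\frac{\zeta}{q'(z)}.
\]
In this notation,
\begin{equation}\label{eq:step}
f(z)=\sigma_z\left(-\frac{g(z)}{a(z)}\right).
\end{equation}

\begin{lemma}\label{lem:local}
As $z\to\infty$, we have, locally uniformly for $\zeta\in\dC$,
\[
\frac{g'(\sigma_z(\zeta))}{g'(z)}\to e^\zeta,\qquad
\frac{a(\sigma_z(\zeta))}{a(z)}\to e^\zeta,\qquad
\frac{g(\sigma_z(\zeta))-g(z)}{a(z)}\to e^\zeta-1.
\]
\end{lemma}

\begin{proof}
Since $\sigma_z(\zeta)/z\to1$, both $p(\sigma_z(\zeta))/p(z)$ and
$q'(\sigma_z(\zeta))/q'(z)$ tend to $1$. Integrating the latter with respect to $\zeta$
gives $q(\sigma_z(\zeta))-q(z)\to\zeta$. This yields the first two limits, and the third
follows by integrating the first.
\end{proof}

\begin{lemma}\label{lem:global}
There are a finite set $\cB\subset\dC$ and, for each $z$ of large modulus, a value
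$b(z)\in\cB$ such that
\[
g(z)=b(z)+(1+o(1))\,a(z)\qquad\text{as }z\to\infty.
\]
\end{lemma}

\begin{proof}
In a suitable left half-plane, $q$ has $d$ inverse branches $\varphi_1,\dots,\varphi_d$.
The derivative $(g\circ\varphi_j)'(w)=r(\varphi_j(w))e^w$ is $O(e^{-|w|/3})$ as
$w\to\infty$ in the sector $|\arg(-w)|\le\pi/3$. So $g\circ\varphi_j$ has a finite limit
$b_j$ at $\infty$ in this sector. Let $\cB:=\{b_1,\dots,b_d\}$.

Let $|z|$ be large. Put $\omega:=e^{3\pi i/4}$ if $\im q(z)\ge0$, and
$\omega:=e^{-3\pi i/4}$ otherwise. The ray $\{q(z)+\omega s:s\ge0\}$ has distance at least
$|q(z)|/\sqrt2$ from the origin. Thus there is a curve $\gamma$ with $\gamma(0)=z$ and
$q(\gamma(s))=q(z)+\omega s$, and $\min|\gamma|\to\infty$ as $z\to\infty$. The ray ends in
the above sector, so $b(z):=\lim_{s\to\infty}g(\gamma(s))$ exists and lies in $\cB$.

Let $A:=a\circ\gamma$. Since $\gamma'=\omega/q'(\gamma)$, we have
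\[
(g\circ\gamma)'=\omega A\qquad\text{and}\qquad
A'=\omega\left(1+\frac{r'}{rq'}\circ\gamma\right)A=\omega(1+o(1))A
\]
as $z\to\infty$, uniformly in $s$. Because $\re\omega<-1/2$, it follows that
$|A(s)|\le|a(z)|e^{-s/2}$ if $|z|$ is large. Therefore
\[
g(z)-a(z)-b(z)=\int_0^\infty\bigl(A'(s)-\omega A(s)\bigr)\,ds=o(|a(z)|).\qedhere
\]
\end{proof}

\section{The singular values of $f$}\label{sec:singular}

Differentiation gives
\begin{equation}\label{eq:fprime}
f'(z)=\frac{g(z)g''(z)}{g'(z)^2}=(z-f(z))\left(q'(z)+\frac{p'(z)}{p(z)}\right).
\end{equation}
So every finite critical value of $f$ is a zero of $g$ or the image of a free critical
point.

\begin{lemma}\label{lem:asymptotic}
No point of $\dC$ is an asymptotic value of $f$.
\end{lemma}

\begin{proof}
Let $v\in\dC$. By \eqref{eq:fprime}, there is $R'>0$ such that $|f'(z)|\ge1$ whenever
$|z|\ge R'$ and $f(z)\in\cD(v,1)$. Suppose that $|z|>R'+2$ and $f(z)\in\cD(v,1)$. Continue
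the branch of $f^{-1}$ that maps $f(z)$ to $z$ along the segments from $f(z)$ in
$\cD(v,1)$. As long as it exists, its derivative has modulus at most $1$ and its values
stay in $\cD(z,2)$. So it meets no singularity, and it maps $\cD(v,1)$ onto a bounded
component of $f^{-1}(\cD(v,1))$. Hence $f^{-1}(\cD(v,1))$ has no unbounded component.
\end{proof}

Assume for the rest of the article that the free critical orbits are bounded, as is the
case in both theorems. Let $\cK$ be the closure of their union, which is a compact subset
of $\dC$ with $f(\cK)\subset\cK$. Then
\[
\cP:=\cK\cup g^{-1}(0)
\]
has all the properties required in Section \ref{sec:density}. The next lemma keeps the
Julia set away from the zeros of $g$.

\begin{lemma}\label{lem:small}
There is $\eps>0$ such that $|g(z)|\ge\eps$ for all $z\in\cJ(f)\cap\dC$.
\end{lemma}

\begin{proof}
It suffices to find $\eps>0$ such that $|g(z)|<\eps$ implies $f(z)\in\dC$ and
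$|g(f(z))|\le|g(z)|/2$. For then $f$ maps the open set $\{|g|<\eps\}$ into itself, and
this set lies in $\cF(f)$ by Montel's theorem.

If there is no such $\eps$, the conclusion fails along a sequence $(z_k)$ with
$0\ne g(z_k)\to0$. We may assume that $(z_k)$ converges in $\hat\dC$. If the limit is
finite, it is a zero of $g$, say of multiplicity $m$. Then
$g(f(z_k))/g(z_k)\to(1-1/m)^m<1/2$, a contradiction.

So $z_k\to\infty$, and we may assume that $b(z_k)=b$ does not depend on $k$. Put
$t_k:=g(z_k)/a(z_k)$. If $b=0$, then $t_k\to1$ by Lemma \ref{lem:global}. If $b\ne0$, the
same lemma gives $a(z_k)\to-b$ and hence $t_k\to0$. Let $t\in\{0,1\}$ be the limit.
Integrating $g'$ from $z_k$ to $f(z_k)$ and using \eqref{eq:step} and Lemma
\ref{lem:local}, we obtain
\[
\frac{g(f(z_k))}{g(z_k)}=1-\int_0^1\frac{g'(\sigma_{z_k}(-st_k))}{g'(z_k)}\,ds
\to1-\int_0^1e^{-st}\,ds.
\]
The right hand side is $0$ or $1/e$, which is again a contradiction.
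\end{proof}

\section{The escaping set}\label{sec:escaping}

The set $\cI$ is a Borel set with $f(\cI)\subset\cI$. By the Lebesgue density theorem,
Theorem \ref{thm:escaping} follows from the two lemmas of this section. For $z\in\cI$ and
large $n$, we abbreviate
\[
z_n:=f^n(z),\qquad a_n:=a(z_n),\qquad \sigma_n:=\sigma_{z_n}.
\]
Since $z_n\to\infty$ and $\cK$ is bounded, we have $\sigma_n(\cD(0,\rho))\cap\cK=\emptyset$
for each $\rho>0$ and all large $n$. To apply Lemma \ref{lem:density} to the maps
$\sigma_n$, we thus only have to check that $g\circ\sigma_n$ has no zeros in
$\cD(0,\rho)$. Let $\eps$ be as in Lemma \ref{lem:small}.

\begin{lemma}\label{lem:tozero}
If $z\in\cI$ is a point of density of $\cI$, then $a_n\to0$.
\end{lemma}

\begin{proof}
We first show that $(a_n)$ has no limit point in $\dC\setminus\{0\}$. Suppose that
$a_n\to\alpha\in\dC\setminus\{0\}$ along a subsequence, on which we may assume that
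$b(z_n)=b$ is constant. By Lemmas \ref{lem:local} and \ref{lem:global},
\[
g(\sigma_n(\zeta))\to G(\zeta):=b+\alpha e^\zeta
\]
locally uniformly along this subsequence. We have $|G(0)|\ge\eps$ and $\inf|G|=0$. So
there is a largest disk $\cD(0,\rho)$ in which $|G|>\eps/2$, and the open set
$\cU:=\{\zeta\in\cD(0,\rho):|G(\zeta)|<3\eps/4\}$ is not empty. For large $n$ in the
subsequence, $g\circ\sigma_n$ has no zeros in $\cD(0,\rho)$, and $|g\circ\sigma_n|<\eps$
in $\cU$. Thus $\sigma_n(\cU)\cap\cI=\emptyset$, contradicting Lemma \ref{lem:density}.

Next, along any subsequence with $a_n\to\infty$, Lemma \ref{lem:global} gives
$g(z_n)/a_n\to1$, and so $a_{n+1}/a_n\to1/e$ by \eqref{eq:step} and Lemma \ref{lem:local}.
Hence there is $M>0$ such that, for large $n$,
\[
|a_n|\ge M\quad\Longrightarrow\quad \tfrac13|a_n|\le|a_{n+1}|\le\tfrac12|a_n|.
\]
If $|a_n|\ge M$ for infinitely many $n$, then also $M/3\le|a_n|<M$ for infinitely many
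$n$, which we have excluded. So $(a_n)$ is bounded, and $0$ is its only limit point.
\end{proof}

\begin{lemma}\label{lem:null}
The set of all $z\in\cI$ with $a_n\to0$ has measure zero.
\end{lemma}

\begin{proof}
Let $\cE$ consist of those points of this set which satisfy $|z_n|\ge R$ and $|a_n|\le1$
for all $n\ge0$. Then $\cE$ is a Borel set and $f(\cE)\subset\cE$. Each point of the set
in the lemma is eventually mapped into $\cE$, and preimages of null sets under $f$ are
null. So it suffices to show that no $z\in\cE$ is a point of density of $\cE$.

Suppose that $z$ is such a point, and put
\[
u_n:=\frac{g(z_n)}{g'(z_n)},\qquad t_n:=q'(z_n)u_n=\frac{g(z_n)}{a_n}.
\]
Then $|t_n|\ge\eps/|a_n|\to\infty$. By Lemma \ref{lem:local}, it follows that
$g(\sigma_n(\zeta))/g(z_n)\to1$ locally uniformly. Consequently, Lemma \ref{lem:density}
applies for every $\rho>0$, and
\begin{equation}\label{eq:Phi}
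\Phi_n(\zeta):=\frac{f(\sigma_n(\zeta))-z_n}{u_n}
=\frac{\zeta}{t_n}-\frac{g(\sigma_n(\zeta))}{g(z_n)}\cdot
\frac{g'(z_n)}{g'(\sigma_n(\zeta))}\to-e^{-\zeta}
\end{equation}
locally uniformly.

Consider the polynomial $q_n(w):=q(z_n+u_nw)-q(z_n)$, and let $L_n$ be the largest modulus
of its coefficients. The coefficient of $w$ is $t_n$, and that of $w^d$ is a fixed
non-zero multiple of $u_n^d$. Therefore
\begin{equation}\label{eq:L}
L_n\to\infty,\qquad 1/|a_n|=O(L_n),\qquad |u_n|=O(L_n).
\end{equation}
From now on we restrict $n$ to a subsequence along which $q_n/L_n$ converges to a
polynomial $h$. Since $h\not\equiv0$ and $h(0)=0$, this polynomial takes the value $1$ at
some point of $\dC\setminus\{0\}$. So there is a disk $\cU$ in which
$\re h(-e^{-\zeta})>1/2$.

For large $n$, Lemma \ref{lem:density} provides $\zeta_n\in\cU$ with
$\sigma_n(\zeta_n)\in\cE$. Then
\[
v_n:=f(\sigma_n(\zeta_n))=z_n+u_n\Phi_n(\zeta_n)
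\]
lies in $\cE$ as well, so $|v_n|\ge R$ and $|a(v_n)|\le1$. By \eqref{eq:Phi} and the
choice of $\cU$,
\[
\re\bigl(q(v_n)-q(z_n)\bigr)=\re q_n(\Phi_n(\zeta_n))\ge L_n/3
\]
for large $n$. As $|v_n|,|z_n|\ge1$, both $|v_n/z_n|$ and $|z_n/v_n|$ are at most
$1+|v_n-z_n|$, which is $O(L_n)$ by \eqref{eq:Phi} and \eqref{eq:L}. Moreover, $|r(w)|$ is
comparable to a fixed power of $|w|$ for $|w|\ge R$. Hence
$\log|r(v_n)/r(z_n)|=O(\log L_n)$. Using $a=re^q$ and \eqref{eq:L}, we conclude that
\[
\log|a(v_n)|=\log|a_n|+\log\left|\frac{r(v_n)}{r(z_n)}\right|
+\re\bigl(q(v_n)-q(z_n)\bigr)\ge\frac{L_n}{3}-O(\log L_n)\to\infty.
\]
This contradicts $|a(v_n)|\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to treat the points that do not escape. We use the following result of
\cite{PM1}; a detailed proof is given in \cite[Theorem 1]{PM2}.

\begin{importthm}[P\'erez-Marco]
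Let $\phi$ be holomorphic near $0$, with $\phi(0)=0$ and $\phi'(0)=e^{2\pi i\theta}$ for
some irrational real $\theta$. Then an orbit of $\phi$ that converges to $0$ is eventually
equal to $0$.
\end{importthm}

It has the following known consequence, which is also recorded in \cite[Lemma 2.3]{Wolff}.

\begin{lemma}\label{lem:cycle}
If $z\in\cJ(f)$ is attracted by a periodic cycle $\cC$, then the orbit of $z$ lands on
$\cC$.
\end{lemma}

\begin{proof}
Let $\ell$ be the period of $\cC$. Then $f^{\ell n}(z)$ tends to a fixed point $v\in\cC$
of $f^\ell$. Since $v\in\cJ(f)$, it is not attracting. Suppose that $f^{\ell n}(z)\ne v$
for all $n$. Then $v$ is not repelling, and by P\'erez-Marco's theorem it is not
irrationally indifferent. So $v$ is rationally indifferent. By the Leau--Fatou flower
theorem \cite[\S10]{Milnor}, the orbit of $z$ then enters an attracting petal, which
contradicts $z\in\cJ(f)$.
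\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By hypothesis, $\cK$ is the union of the free critical orbits and finitely many cycles.
Each of these orbits either lies in $\cF(f)$ or is finite, by Lemma \ref{lem:cycle}. Thus
$\cP\cap\cJ(f)=\cK\cap\cJ(f)$ is finite.

Let $\cE$ be the set of points in $\cJ(f)$ whose orbit stays in $\dC$. Then
$f(\cE)\subset\cE$, and $\cJ(f)\setminus\cE$ is countable. Let $z\in\cE\setminus\cI$ be a
point of density of $\cE$. We show that $z$ is eventually mapped into $\cP\cap\cJ(f)$.
There are only countably many such points, so the result will follow from Theorem
\ref{thm:escaping} and the Lebesgue density theorem.

Put $z_n:=f^n(z)$, and let $\Omega\subset\cJ(f)$ be the non-empty set of finite limit
points of $(z_n)$. Suppose that $z_{n_k}\to v\in\Omega\setminus\cP$, and choose $\rho>0$
with $\cD(v,2\rho)\cap\cP=\emptyset$. As $\cF(f)\ne\emptyset$, the Julia set has empty
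interior \cite[\S2]{Bsurvey}. So there is a disk $\cU\subset\cD(0,\rho)$ with
$v+\overline{\cU}\subset\cF(f)$. Then $z_{n_k}+\cU\subset\cF(f)$ for large $k$, which
contradicts Lemma \ref{lem:density} with $\lambda_k=1$. Hence
$\Omega\subset\cP\cap\cJ(f)$.

In particular, $\Omega$ is finite and contains no pole. Thus $f(\Omega)\subset\Omega$, and
$\Omega$ contains a periodic cycle $\cC$. Let $\cV:=\{w:\dist(w,\cC)<\delta\}$. If
$\delta>0$ is small, then $f(\overline{\cV})\setminus\cV$ is a compact subset of
$\dC\setminus\Omega$, so it contains $z_n$ for only finitely many $n$. Since the orbit
visits $\cV$ infinitely often, it eventually stays in $\cV$. As $\delta$ can be taken
arbitrarily small, $z$ is attracted by $\cC$. By Lemma \ref{lem:cycle}, its orbit lands on
$\cC\subset\cP\cap\cJ(f)$.
\end{proof}

\end{document}
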